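# The cotangent double Yangian, its quantum vertex algebra and qKZ from one Birkhoff factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Abedin and Niu on the double of the cotangent Yangian, its quantum vertex algebra and its qKZ equations. We factor the generic point of a formal loop group as $g=a^{-1}b$ and twist by $a$. This gives the dual, the double and the spectral $R$-matrix at once. It also shows that the quantum vertex operator is the classical one composed with a single exponential.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex Lie algebra with Killing form $\kappa$. Let $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$, with canonical pairing $\kappa_0$, and put $\mathfrak g_{<0}=t^{-1}\mathfrak g[t^{-1}]$.

Abedin and Niu [1] attach a Hopf algebra $H(\mathfrak p_+,\mathfrak p_-)$ to each splitting $\mathfrak p=\mathfrak p_+\oplus\mathfrak p_-$ of a Lie algebra into subalgebras. The cotangent Yangian is $Y=H(\mathfrak g[[t]],\mathfrak g_{<0})$. We reprove the following main results of [2]. All objects in the statements are constructed below.

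**Theorem A** ([2, Theorem 1.1]).

1. The dual of $Y$ is $H(\mathfrak g_{<0},\mathfrak g[[t]])$.
2. The double $DY$ is $H(\operatorname{diag}\mathfrak g((t)),\ \mathfrak g[[t]]\times\mathfrak g_{<0})$.
3. As a quasitriangular Hopf algebra, $DY$ is a twist of $DU(\mathfrak g((t)))[[\hbar]]$.

**Theorem B** ([2, Theorem 1.4], in the explicit form of [2, §4]). Let $k,\ell\in\mathbb C$.

1. The level $k$ vacuum module of the central extension $\widehat{DY}_\ell$ is a quantum vertex algebra. Its braiding is the spectral $R$-matrix $R(z)$, and its classical limit is the affine vertex algebra of $(\mathfrak d,k\kappa_0+k\ell\kappa)$. For $v$ in the extended dual Yangian,
$$\mathcal Y(v\Omega,z)=\sum\tau_z(v_{(2)})\,\rho_z(S^{-1}v_{(1)}),\tag{1}$$
where $\tau_z$ is translation and $\rho_z$ is pairing with $R(z)$.
2. Suppose $k\ell=-1$. There is a quantum Segal–Sugawara operator $Q$ on smooth modules of level $k$. On conformal blocks at distinct points $z_1,\dots,z_n\in\mathbb C$, it induces the flat difference connection
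$$\nabla_i=R^{i-1,i}(z_{i-1}-z_i+k\hbar)\cdots R^{1i}(z_1-z_i+k\hbar)\,R^{ni}(z_n-z_i)\cdots R^{i+1,i}(z_{i+1}-z_i).\tag{2}$$

### Previous proofs

The only earlier proofs I know are those of [2].

- For Theorem A, [2] checks duality on generators, compares a bicrossed product with a smash product, and imports a twisting theorem from [1].
- For Theorem B(1), it imports the spectral $R$-matrix theorem of [1] and derives RTT relations and a reflection equation. It then identifies the braiding by inverting and dualizing operators on $Y\otimes Y$.
- For formula (2), it refers to the analogous argument of Etingof and Kazhdan [5, IV].

The later paper [10] constructs different vertex algebras from $Y$.

### What is new

The proof below uses the definitions of [1, 2] and none of their results. There are three simplifications.

- One short twist computation proves all of Theorem A. Applied to several points, the same computation gives every property of $R(z)$ that we need.
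- We prove the formula $\mathcal Y(z)=\mathcal Y_0(z)F(z)^{-1}$, where $\mathcal Y_0$ is the classical vertex operator and $F$ is an exponential. Locality and the hexagon axiom then reduce to one exchange relation.
- At $k\ell=-1$, the operator $Q^{-1}$ is just the product of the two legs of the $R$-matrix. Formula (2) follows by taking a trace.

The outside inputs are the PBW theorem, the residue theorem, the formalism of doubles and twists [8], and locality and the Borcherds identity for affine vertex algebras [6]. The sheaf-theoretic Theorem 1.3 of [2] is a separate result and is not treated here.

Several ideas have precedents. The finite-group analogue of Theorem A is due to Beggs, Gould and Majid [3]. The factorization of $R(z)$ into two exponentials is in [1]. For Yang–Baxter maps from group factorization, see [9]. Twisting of vertex operators appears in [5, V] and [7]. The contraction in Lemma 5 is Drinfeld's [4], and its use for qKZ is from [5, IV].

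### Conventions

Everything is $\hbar$-adically complete. Our Lie algebras are spaces of Laurent series, up to finite-dimensional summands. A module is *smooth* if it is topologically free and, modulo each $\hbar^N$, each vector is killed by all series of sufficiently high order.

Enveloping algebras and their tensor products are completed along the left ideals generated by such series. Their elements act on smooth modules and are determined by these actions.

A map of topologically free modules is bijective if it is bijective modulo $\hbar$. "By PBW" means this fact together with the classical PBW theorem.

The sign conventions in [2] vary. We place the $i$-th marked point at $t=-z_i$, which gives (1) and (2) exactly as printed there.

## 2. The twist, and proof of Theorem A

Let $e_\alpha$ be a basis of $\mathfrak p=\mathfrak p_+\oplus\mathfrak p_-$. A *point* is an expression $h=\exp(\hbar\sum\xi^\alpha e_\alpha)$ whose *coordinates* $\xi^\alpha$ lie in a commutative algebra. Points form a group $P$ under the Baker–Campbell–Hausdorff product. Solving order by order in $\hbar$ gives unique factorizations $P=P_+P_-=P_-P_+$.

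Algebra maps are applied to points coordinatewise. In a tensor product we use two notations:

- $h_i$ is the point $h$ with its coordinates placed in factor $i$.
- $h^{[j]}$ is the operator obtained by placing the $e_\alpha$ in factor $j$, when the coordinates lie in other factors.

Thus $(hh')^{[j]}=h^{[j]}h'^{[j]}$. The same notation applies to Lie algebra elements.

In these terms, the definition in [2, §2.1] reads as follows. The algebra $H(\mathfrak p_+,\mathfrak p_-)$ is the smash product $S(\mathfrak p_-^*)\rtimes U(\mathfrak p_+)$, where $h\in P_+$ acts on $P_-=P_+\backslash P$ by right multiplication by $h^{-1}$. If $b$ is the generic point of $P_-$, the coproduct is
$$\Delta b=b_1b_2,\qquad \Delta x=(\operatorname{Ad}_{b_2}x)_+^{[1]}+x^{[2]}\quad(x\in\mathfrak p_+).\tag{3}$$

Now let $D=U(\mathfrak p\ltimes\mathfrak p^*)[[\hbar]]$. Let $e^\alpha\in\mathfrak p^*\subset D$ be the dual basis, and put
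$$A=\sum e^\alpha e_\alpha,\qquad g=e^{\hbar A}.$$
The relations between $\mathfrak p$ and $\mathfrak p^*$ say that
$$(h^{[j]})^{-1}\,g_j\,h^{[j]}=h\,g_j\,h^{-1}.\tag{4}$$
On the left we conjugate the coordinates; on the right we multiply in $P$.

The double $DU(\mathfrak p)[[\hbar]]$ is the algebra $D$ with
$$\Delta_0g=g_1g_2,\qquad\Delta_0x=x^{[1]}+x^{[2]}\quad(x\in\mathfrak p),\qquad\mathcal R_0=g_1^{[2]}.$$
Factor $g$ and define
$$g=a^{-1}b\quad(a\in P_+,\ b\in P_-),\qquad J=a_2^{[1]},\qquad x^\flat=(\operatorname{Ad}_ax)_-+(\operatorname{Ad}_bx)_+ .$$

**Proposition 1.** The element $J$ is a twist. The twisted structure $\Delta=J\Delta_0J^{-1}$, $\mathcal R=J^{21}\mathcal R_0J^{-1}$ is
$$\Delta a=a_1a_2,\quad\Delta b=b_1b_2,\quad\Delta x=(x_2^\flat)^{[1]}+x^{[2]},\quad\mathcal R=b_1^{[2]}\,(a_2^{[1]})^{-1}.\tag{5}$$

*Proof.* By (4),
$$\Delta g=(a_2^{-1}g_1a_2)\,g_2=(a_1a_2)^{-1}(b_1b_2).$$
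Uniqueness of factorization gives $\Delta a$ and $\Delta b$.

Let $\epsilon^2=0$, $h=e^{\epsilon\hbar x}$ and $h^\flat=e^{\epsilon\hbar x^\flat}$. The two factors of $hgh^{-1}$ are
$$h^\flat ah^{-1}=e^{\epsilon\hbar(x^\flat-\operatorname{Ad}_ax)}a\in P_+,\qquad h^\flat bh^{-1}=e^{\epsilon\hbar(x^\flat-\operatorname{Ad}_bx)}b\in P_-.\tag{6}$$
Hence
$$J\,h^{[2]}h^{[1]}=h^{[2]}\,(h_2^\flat a_2h^{-1})^{[1]}\,h^{[1]}=h^{[2]}(h_2^\flat)^{[1]}J,$$
which gives $\Delta x$.

Clearly $J$ is counital. The cocycle identity is
$$J^{12}(\Delta_0\otimes1)(J)=(a_2a_3)^{[1]}a_3^{[2]}=(1\otimes\Delta)(J)\,J^{23}=J^{23}(1\otimes\Delta_0)(J).$$
Finally, $J^{21}\mathcal R_0=(a_1g_1)^{[2]}=b_1^{[2]}$. ∎

Being a twist of a quasitriangular structure, $(D,\Delta,\mathcal R)$ is quasitriangular:
$$\mathcal R\Delta=\Delta^{\rm op}\mathcal R,\qquad(\Delta\otimes1)\mathcal R=\mathcal R^{13}\mathcal R^{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R^{13}\mathcal R^{12}.\tag{7}$$

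**Proof of Theorem A.** The map $(a,b)\mapsto a^{-1}b$ identifies $\operatorname{diag}P\backslash(P\times P)$ with $P$, and turns the diagonal action into conjugation. Also $(x^\flat,x^\flat)$ is the diagonal component of $\operatorname{Ad}_{(a,b)}(x,x)$. Comparing (3) with (5) gives
$$(D,\Delta)=H(\operatorname{diag}\mathfrak p,\ \mathfrak p_+\times\mathfrak p_-).$$

Next, $b$ is the class of $g$ in $P_+\backslash P$, and $a$ is the class of $g^{-1}$ in $P_-\backslash P$. So by (5):

- $\mathfrak p_+$ and the coordinates $\beta$ of $b$ generate $H_+=H(\mathfrak p_+,\mathfrak p_-)$;
- $\mathfrak p_-$ and the coordinates $\alpha$ of $a$ generate $H_-=H(\mathfrak p_-,\mathfrak p_+)$.

Multiplication $H_-\otimes H_+\to D$ is bijective by PBW.

Let $x_\nu$ and $y_\mu$ be the symmetrized monomials in the bases of $\mathfrak p_+$ and $\mathfrak p_-$. Expanding the two exponentials in $\mathcal R$ gives
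$$\mathcal R=\sum_{\mu,\nu}\frac{\hbar^{|\mu|}(-\hbar)^{|\nu|}}{\mu!\,\nu!}\ \beta^\mu x_\nu\otimes y_\mu\alpha^\nu .\tag{8}$$
The two legs run through PBW bases of $H_+$ and $H_-$. So $\mathcal R$ is the canonical element of a perfect pairing, the canonical pairing scaled by $\hbar^{-1}$. This is the notion of duality used in [2].

The last two identities in (7) now read
$$\langle\Delta x,v\otimes w\rangle=\langle x,vw\rangle,\qquad\langle x\otimes y,\Delta v\rangle=\langle yx,v\rangle .$$
Thus $H_+^*=H_-^{\rm cop}$. Moreover $H_-^{\rm cop}\cong H_-$. Indeed, changing the sign of $\mathfrak p_-$ and fixing $a$ is an anti-automorphism of $H_-$ that respects $\Delta$, and we compose it with the antipode.

Finally, pair the first leg of $\mathcal R\Delta(x)=\Delta^{\rm op}(x)\mathcal R$ with $v\in H_-$, for $x\in H_+$. This gives
$$\sum\langle x_{(1)},v_{(1)}\rangle\,v_{(2)}x_{(2)}=\sum x_{(1)}v_{(1)}\,\langle x_{(2)},v_{(2)}\rangle,$$
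the defining relation of the double. So $(D,\Delta,\mathcal R)$ is the double of $H_+$. Taking $\mathfrak p=\mathfrak g[[t]]\oplus\mathfrak g_{<0}$ proves all three assertions. ∎

## 3. Two more splittings

### 3.1. The central extension

From now on, as in [2, §2.3], take
$$\mathfrak p=\mathbb C\partial\ltimes(\mathfrak g((t))\oplus\mathbb Cc),\qquad\mathfrak p_+=\mathbb C\partial\ltimes\mathfrak g[[t]],\qquad\mathfrak p_-=\mathfrak g_{<0}\oplus\mathbb Cc .$$
Here $\partial=d/dt$, and the cocycle is $\operatorname{Res}\kappa(\partial x,y)$. The coordinate $K\in\mathfrak p^*$ dual to $\partial$ is central in $D$. The loop part of $A$ is
$$A(t)=\sum_{\alpha,m}(I^\alpha t^m)\,I_\alpha t^{-m-1},$$
where $I_\alpha$ and $I^\alpha$ are dual bases of $\mathfrak g$ and $\mathfrak g^*$.

Separate the loop parts of $a$ and $b$ by writing $a=e^{-\hbar K\partial}a(t)$ and $b=e^{\hbar\delta c}b(t)$. The coordinate $\delta$ is primitive; it is the element $\partial_\epsilon$ of [2]. By (5),
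$$\mathcal R=e^{\hbar\,\delta\otimes c}\ \bar{\mathcal R}\ e^{\hbar\,\partial\otimes K},\qquad\bar{\mathcal R}=b_1(t)^{[2]}\,(a_2(t)^{[1]})^{-1}.\tag{9}$$
The translation $\tau_s=e^{s\operatorname{ad}\partial}$ sends $x(t)$ to $x(t+s)$. By (4), it sends $a(t)$ to $a(t-s)$ and $b(t)$ to $b(t-s)$.

The Yangian $Y\subset H_+$ is generated by $\mathfrak g[[t]]$ and the coordinates of $b(t)$. Let $\widehat D$ be the subalgebra generated by $Y$ and $H_-$. By definition, $\widehat{DY}_\ell=\widehat D/(c-\ell K)$.

The pair $(a,b(t))$ gives coordinates on $P$ modulo $\exp(\mathbb Cc)$. So **as an algebra, $\widehat D$ is the undeformed enveloping algebra of $\mathfrak d((t))\oplus\mathbb CK\oplus\mathbb Cc$.**

*Level $k$* means $K=k$ and $c=k\ell$. We write $\eta=k\hbar$. A smooth $\widehat D$-module embeds in its induced $D$-module, which is smooth. We may therefore use $\partial$ and $\delta$ in intermediate steps.

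Let $D^\circ\subset D$ be the dense subalgebra generated $\hbar$-adically by $\partial$, $c$, $\mathfrak g[t,t^{-1}]$ and the coordinates of $a$ and $b$. For these generators, the coproducts (5) and commutators (6) are finite sums modulo $\hbar^N$, by counting powers of $t$. So $D^\circ$ is an ordinary $\hbar$-adic bialgebra deforming an enveloping algebra, and it has a bijective antipode $S$. The same holds without $\partial$ and $c$.

### 3.2. Several points

Let $z_1,\dots,z_n\in\mathbb C[[\hbar]]$ be distinct modulo $\hbar$. Let $\mathfrak g_{\rm out}$ consist of the $\mathfrak g$-valued rational functions that vanish at $\infty$ and have poles only at the points $-z_i$. Expand them in the local coordinates $t+z_i$. Partial fractions give a splitting
$$\mathfrak p^{\oplus n}=\mathfrak p_+^{\oplus n}\oplus\mathfrak p_{\mathbf z},\qquad\mathfrak p_{\mathbf z}=\mathfrak g_{\rm out}\oplus\bigoplus_i\mathbb Cc_i .$$

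Section 2 applies verbatim to this splitting over $\mathbb C[[\hbar]]$. It gives points $\mathbf a,\mathbf b$ and a quasitriangular structure $(D_{\mathbf z},\Delta,\mathcal R_{\mathbf z})$ on the algebra $D^{\otimes n}$. Write $H_{\mathbf z}$ for its subalgebra "$H_-$".

Define $\iota_i:H_-\to H_{\mathbf z}$ by
$$y(t)\mapsto y(t+z_i)\quad(y\in\mathfrak g_{<0}),\qquad c\mapsto c_i,\qquad a\mapsto\text{the $i$-th component of }\mathbf a .$$
The function $\iota_i(y)$ is regular at the other points, so $(\iota_iy)^\flat=\iota_i(y^\flat)$. By (5) and (6), $\iota_i$ is a bialgebra map.

For a smooth module $M$, let $M(z_j)$ be the $D_{\mathbf z}$-module on which only the $j$-th copy of $D$ acts nontrivially. On it the generic point is $(1,\dots,g,\dots,1)$, which we can factor by inspection. The point $\mathbf b$ has loop part $b(t+z_j)$. The point $\mathbf a$ has $j$-th component $a$, and agrees with $\mathbf b$ at the other points.

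So $\iota_j(v)$ acts on $M(z_j)$ as $v$. For $i\ne j$, the element $\iota_i(v)$ acts as $\rho_{z_i-z_j}(v)$, where
$$\rho_z:H_-\to Y,\qquad y(t)\mapsto y(t+z),\quad c\mapsto0,\quad a\mapsto b(t-z),$$
with Taylor expansion at $t=0$.

Define
$$F(z)=b_1(t+z)^{[2]},\qquad R(z)=(1\otimes\rho_z)\mathcal R=F(z)\,F^{21}(-z)^{-1}\in Y\otimes Y.\tag{10}$$
This is the spectral $R$-matrix of [2], and $\rho_z$ is pairing with it. On each vector, modulo $\hbar^N$, the operators $F(z)^{\pm1}$ are polynomials in $z^{-1}$. Directly from (10),
$$R^{21}(-z)R(z)=1,\qquad(\tau_s\otimes1)R(z)=R(z-s),\qquad(1\otimes\tau_s)F(z)=F(z+s).\tag{11}$$

Write $F_{ij}=F^{ij}(z_i-z_j)$ and $R_{ij}=F_{ij}F_{ji}^{-1}$. On $M_1(z_1)\otimes M_2(z_2)$, the factorization just found gives
$$J^{21}=\mathbf a_1^{[2]}=\mathbf b_1^{[2]}=F_{12},\qquad J=F_{21},\qquad\mathcal R_{\mathbf z}=R_{12}.\tag{12}$$

Thus **the spectral $R$-matrix is a value of the universal $R$-matrix of $D_{\mathbf z}$.** In particular, it satisfies the Yang–Baxter equation. Letting $\mathcal R_{\mathbf z}\,\mathbf b_1\mathbf b_2=\mathbf b_2\mathbf b_1\,\mathcal R_{\mathbf z}$ act on a third module gives the *exchange relation*
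$$R_{ij}F_{il}F_{jl}=F_{jl}F_{il}R_{ij}.\tag{13}$$
Also $F_{ij}$ commutes with $F_{il}$, because the coordinates of $b_i$ commute. These are identities of rational functions, so they hold in any expansion.

## 4. Proof of Theorem B(1)

Let $V$ be the affine vertex algebra of $(\mathfrak d,k\kappa_0+k\ell\kappa)$, extended to $\mathbb C[[\hbar]]$. It is a $\widehat D$-module by §3.1.

The series $A(t)\Omega$ has no pole, so $b(t)=1$ on $\Omega$. Hence $Y$ acts on $\Omega$ by its counit. By PBW, $V$ is the quantum vacuum module.

Let $\mathcal Y_0(z):V\otimes V\to V((z))$ be the classical vertex operator at the point $-z$. Its translation operator is $T=\partial$. The Borcherds identity says that
$$x(t)\,\mathcal Y_0(z)=\mathcal Y_0(z)\big(x(t-z)\otimes1+1\otimes x(t)\big)\tag{14}$$
for $x\in\mathfrak d[t,t^{-1},(t+z)^{-1}]$. Here $x$ is expanded at $t=\infty$ on the left and at $t=0$ on the right, and both sides are paired with the graded dual $V'$.

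Define
$$\boxed{\ \mathcal Y(z)=\mathcal Y_0(z)\,F(z)^{-1}.\ }$$

**Lemma 2.** With expansions at $t=\infty$, and for $v\in H_-$,
$$b(t)\,\mathcal Y(z)=\mathcal Y(z)\,b_2(t)\,b_1(t+z),\qquad\tau_z(v)\,\mathcal Y(z)=\mathcal Y(z)\sum v_{(2)}\otimes\rho_z(v_{(1)}).\tag{15}$$

*Proof.* Matrix coefficients are Laurent polynomials in $z$ modulo $\hbar^N$, so we may take $z\in\mathbb C^\times$. Put $\mathbf z=(z,0)$, and let $D_{\mathbf z}$ act on $V\otimes V$ factor by factor. We first show that
$$b(t)\,\mathcal Y_0=\mathcal Y_0\,\mathbf b(t),\qquad\tau_z(v)\,\mathcal Y_0=\mathcal Y_0\,\iota_1(v).\tag{16}$$
For $v\in\mathfrak g_{<0}$ this is (14), and for $c$ and $K$ it is clear. It remains to treat $a(t)$ and $b(t)$.

View $\mathcal Y_0$ as a functional on $V'\otimes V\otimes V$. The modes of $\mathfrak g^*$ on the three factors all commute. On $V'$, the series $A(t)$ is a Laurent series in $t^{-1}$. The transposes of $a(t)$ and $b(t)$ are obtained from it by factoring in $\mathfrak g((t^{-1}))$, since the recursion defining them is the same.

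Pass to the quotient of $V'\otimes V\otimes V$ by the relations (14) with $\mathfrak g^*$-valued $x$. The modes of $\mathfrak g^*$ and the functional $\mathcal Y_0$ descend to it. By the residue theorem, these relations say that the three series $A$ are the expansions at $\infty$, $-z$ and $0$ of one rational function $\mathbb A(t)$, the sum of their principal parts.

Factor $e^{\hbar(k\partial+\mathbb A)}$ according to the splitting $(\mathbb C\partial\ltimes\mathfrak g[t])\oplus\mathfrak g_{\rm out}$. Expansion at $\infty$ respects the splittings, and so does expansion at the pair $(-z,0)$. By uniqueness, the two factors expand to $(a,b)$ in the first case and to $(\mathbf a,\mathbf b)$ in the second, modulo the centre. This proves (16).

The factor-by-factor action is the action on $V(z)\otimes V(0)$ through $\Delta_0$, or equally through $\Delta_0^{\rm op}$. By (12), conjugation by $F(z)=J^{21}$ turns it into the action through $\Delta^{\rm op}$. This turns (16) into (15). ∎

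We now check the axioms of [5, V], with braiding $R(z)$.

**Vacuum, translation and braiding.** The operator $F(z)$ fixes $\Omega\otimes u$ and $u\otimes\Omega$, so $\mathcal Y$ inherits the vacuum axioms from $\mathcal Y_0$. By (11), $F'(z)=[1\otimes T,F(z)]$, so $\mathcal Y$ also inherits
$$\mathcal Y'(z)=T\mathcal Y(z)-\mathcal Y(z)(1\otimes T).$$
Unitarity, the shift condition $[T\otimes1,R(z)]=-R'(z)$ and the Yang–Baxter equation were proved in §3.2. Modulo $\hbar$ we have $R=1$ and $\mathcal Y=\mathcal Y_0$.

**Locality.** Take the points $(z_1,z_2,0)$. By (14),
$$\mathcal Y(z_1)(1\otimes\mathcal Y(z_2))=\mathcal Y_0(z_1)(1\otimes\mathcal Y_0(z_2))\,F_{12}^{-1}F_{13}^{-1}F_{23}^{-1}.$$
By (13),
$$F_{12}^{-1}F_{13}^{-1}F_{23}^{-1}\,R_{12}=F_{21}^{-1}F_{23}^{-1}F_{13}^{-1}=:G.$$
This is the same product with $1$ and $2$ interchanged. Consider the two expressions
$$\mathcal Y(z_1)(1\otimes\mathcal Y(z_2))\,R_{12}(u\otimes v\otimes w),\qquad\mathcal Y(z_2)(1\otimes\mathcal Y(z_1))(v\otimes u\otimes w).$$
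They are therefore the two orders of the classical product, applied to the same tensor $G(u\otimes v\otimes w)$.

Modulo $\hbar^N$, only finitely many monomials of degree less than $N$ in the coordinates of $b(t)$ act nontrivially on $u$ or $v$. So the first two legs of this tensor lie in a finitely generated space independent of $w$. Its pole order at $z_1=z_2$ is also bounded independently of $w$.

By classical locality, a power of $z_1-z_2$ depending only on $u,v,N$ kills the difference modulo $\hbar^N$. This is the locality axiom.

**Hexagon.** Take the points $(z+w,w,0)$. Use (14), then (15), then (13):
$$\begin{aligned}
R(w)(\mathcal Y(z)\otimes1)&=F(w)\,(\mathcal Y_0(z)\otimes1)\,F_{31}^{-1}F_{32}^{-1}F_{12}^{-1}\\
&=(\mathcal Y(z)\otimes1)\,F_{23}F_{13}\,F_{12}\,F_{31}^{-1}F_{32}^{-1}F_{12}^{-1}\\
&=(\mathcal Y(z)\otimes1)\,F_{23}F_{12}\,R_{13}\,(F_{12}F_{32})^{-1}\\
&=(\mathcal Y(z)\otimes1)\,R_{23}R_{13}.
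\end{aligned}$$

**Formula (1).** By (15),
$$\sum\tau_z(v_{(2)})\,\mathcal Y(z)\big(\Omega\otimes\rho_z(S^{-1}v_{(1)})u\big)=\sum\mathcal Y(z)\big(v_{(3)}\Omega\otimes\rho_z(v_{(2)}S^{-1}v_{(1)})u\big)=\mathcal Y(z)(v\Omega\otimes u).$$
Since $\mathcal Y(\Omega,z)=1$, this is (1). So our structure is the one defined in [2]. ∎

## 5. Proof of Theorem B(2)

### 5.1. The Segal–Sugawara operator

**Lemma 3.** On $D^\circ$ we have $S^2=\operatorname{Ad}e^{\hbar\delta}$.

*Proof.* Both sides are bialgebra automorphisms. Both fix the commutative Hopf subalgebra $\mathcal O$ generated by the coordinates of $a$ and $b$.

For a generator $x\in\mathfrak p$, write $\Delta x=1\otimes x+\sum x_r\otimes f_r$, with $x_r\in\mathfrak p$ and $f_r\in\mathcal O$. The antipode axioms give $Sx=-\sum x_rS(f_r)$ and $x=-\sum S(x_r)f_r$. Hence
$$S^2x=x+\sum[Sx_r,f_r].$$
So the difference $\varphi(x)=S^2x-x-\hbar[\delta,x]$ of the two sides lies in $\mathcal O$.

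We first compute modulo $\hbar^2$, where $x^\flat\equiv x+\hbar([A_-,x]_+-[A_+,x]_-)$. Let $x=\xi t^n$ with $\xi\in\mathfrak g$. Up to terms with a central leg,
$$\sum x_r\otimes f_r\equiv x\otimes1+\operatorname{sgn}(n)\,\hbar\sum_{\alpha,m}[I_\alpha,\xi]t^{n-m-1}\otimes I^\alpha t^m,$$
where $0\le m<n$ or $n\le m<0$. Therefore
$$S^2x-x\equiv-\hbar n\sum_\alpha[[I_\alpha,\xi],I^\alpha]\,t^{n-1}=\hbar n\,\kappa(\xi,\cdot)\,t^{n-1}\equiv\hbar[\delta,x].$$
For $x=\partial$ or $x=c$, both ends of this congruence vanish. So $\hbar^2$ divides $\varphi$.

Suppose $\hbar^m$ divides $\varphi$, with $m\ge2$. We have
$$\Delta\varphi(x)=1\otimes\varphi(x)+\sum\varphi(x_r)\otimes f_r .$$
So the coefficient of $\hbar^m$ in $\varphi(x)$ is a primitive polynomial, hence linear. On the other hand, all our formulas are homogeneous when $\mathfrak p$, $\mathfrak p^*$ and $\hbar$ have degrees $0$, $1$ and $-1$. So this coefficient has degree $m$, and it must vanish. By induction, $\varphi=0$. ∎

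Assume from now on that $k\ell=-1$.

**Definition 4.** Write $\bar{\mathcal R}=\sum\bar{\mathcal R}'\otimes\bar{\mathcal R}''$. On a smooth $\widehat D$-module of level $k$, put
$$Q^{-1}=\sum\bar{\mathcal R}''\,\bar{\mathcal R}' .$$

The first legs lie in $Y$ and act first. By (8), the sum is finite on each vector modulo $\hbar^N$. It equals $1$ modulo $\hbar$, so it is invertible.

**Lemma 5.** We have $QxQ^{-1}=\tau_\eta(x)$ for all $x\in\widehat D$.

*Proof.* Put $C=\sum\mathcal R''e^{\hbar\delta}\mathcal R'$. Since $c=-1$ and $K=k$, formula (9) gives $C=Q^{-1}e^{\eta\partial}$. It suffices to show that $C$ commutes with each $x\in D^\circ$. By (7),
$$\sum\mathcal R'x_{(1)}\otimes\mathcal R''x_{(2)}\otimes x_{(3)}=\sum x_{(2)}\mathcal R'\otimes x_{(1)}\mathcal R''\otimes x_{(3)}.$$
Both sums are finite modulo $\hbar^N$ once the first leg acts on a vector. Apply the map
$$p\otimes q\otimes r\longmapsto q\,S(r)\,e^{\hbar\delta}p=q\,e^{\hbar\delta}S^{-1}(r)\,p,$$
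whose two forms agree by Lemma 3. The first form turns the left side into $Cx$. The second turns the right side into $xC$. ∎

In terms of Drinfeld's element $u$, given by $u^{-1}=\sum\mathcal R''S^2(\mathcal R')$, we have $C=u^{-1}e^{\hbar\delta}$. So $Q=e^{\eta(\partial+\ell\delta)}u$, which is the operator of [2, §4.2.3].

### 5.2. Conformal blocks

Let $W_1,\dots,W_n$ be smooth $Y$-modules, for instance of finite rank. Let $\widehat W_i$ be the induced $\widehat D$-modules of level $k$. Using $\Delta$, form
$$M(\mathbf z)=\widehat W_1(z_1)\otimes\cdots\otimes\widehat W_n(z_n).$$

Define a character $\chi$ of $H_{\mathbf z}$ by
$$\mathfrak g_{\rm out}\mapsto0,\qquad c_i\mapsto k\ell,\qquad\mathbf a\mapsto(e^{-\eta\partial},\dots,e^{-\eta\partial}).$$
It respects the bracket of $\mathfrak p_{\mathbf z}$ by the residue theorem. It respects the relations (6) because this value of $\mathbf a$ normalizes $\mathfrak p_{\mathbf z}$.

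A *conformal block* is a functional $\phi$ on $M(\mathbf z)$ with $\phi\,v=\chi(v)\phi$ for all $v\in H_{\mathbf z}$. Let $B(\mathbf z)$ be the space of blocks.

This agrees with the definition in [2, §4.2], which uses the factored Hopf algebra of [5, III]. Indeed, when its first leg acts on a module at $z_i$, the element $\mathcal R_{\mathbf z}$ becomes $(1\otimes\iota_i)\mathcal R$. Its Yang–Baxter equation is then the defining relation between the copies $\iota_iH_-$ and $\iota_jH_-$. By PBW there are no further relations, and $\widehat W_i(z_i)$ is the module induced from $W_i$ in [2].

Modulo $\hbar$, the algebra $H_{\mathbf z}/(K_i-k,\ c_i-k\ell)$ is $U(\mathfrak d_{\rm out})$, where $\mathfrak d_{\rm out}$ is defined like $\mathfrak g_{\rm out}$. By PBW, $M(\mathbf z)$ is freely generated over this quotient by $\bigotimes W_i$. So restriction gives an isomorphism
$$B(\mathbf z)\cong(W_1\otimes\cdots\otimes W_n)^*.$$

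Put $\mathbf z'=\mathbf z-\eta\,\mathbf e_i$. Translation by $\eta$ in the $i$-th summand of $\mathfrak p^{\oplus n}$ carries the splitting for $\mathbf z$ to the splitting for $\mathbf z'$. It therefore intertwines the coproducts, the algebras $H_{\mathbf z}$ and $H_{\mathbf z'}$, and their characters. By Lemma 5, we obtain maps
$$\nabla_i:B(\mathbf z)\to B(\mathbf z'),\qquad\phi\mapsto\phi\,Q_i^{-1},$$
where $Q_i$ is $Q$ on the $i$-th factor. The $Q_i$ commute, so this difference connection is flat.

### 5.3. Computing the connection

First let $i=n$. Add an auxiliary copy of $\widehat W_n$ as factor $0$, and let $(1\otimes\iota_n)\mathcal R$ act on it and on $M(\mathbf z)$. By (7) and (10), it acts as $\mathcal R^{0n}Z(\mathbf z)$, where
$$Z(\mathbf z)=R^{0,n-1}(z_n-z_{n-1})\cdots R^{01}(z_n-z_1).$$
Since $(1\otimes\chi\iota_n)\bar{\mathcal R}=1$, formula (9) shows that a block satisfies
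$$\phi\;e^{-\hbar\delta_0}\,\bar{\mathcal R}^{0n}\,e^{\eta\partial_0}\,Z(\mathbf z)=\phi\;e^{-\hbar\delta_0}e^{\eta\partial_0}.$$
The subscript $0$ indicates the auxiliary factor. Cancel $e^{-\hbar\delta_0}$ and use (11):
$$\phi\,\bar{\mathcal R}^{0n}=\phi\,Z(\mathbf z')^{-1}.$$

Fix the inputs in factors $0,\dots,n-1$. Both sides are then maps from factor $n$ to factor $0$, that is, endomorphisms of $\widehat W_n$. They have finite rank modulo $\hbar^N$. Taking traces feeds the output of factor $0$ into factor $n$, and gives
$$\phi\,Q_n^{-1}=\phi\,\big(R_{n,n-1}\cdots R_{n1}\big)^{-1}\Big|_{\mathbf z'} .\tag{17}$$

For general $i$, put
$$U(\mathbf z)=R_{in}\cdots R_{i,i+1},\qquad L(\mathbf z)=R_{i,i-1}\cdots R_{i1}.$$
By (7) and (12), $U(\mathbf z)$ is an isomorphism from $M(\mathbf z)$ to the tensor product in which the $i$-th factor comes last. So $\phi=\psi\,U(\mathbf z)$ for a block $\psi$ of that product.

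By Lemma 5 and (11), we have $U(\mathbf z)Q_i^{-1}=Q_i^{-1}U(\mathbf z')$. Applying (17) to $\psi$ gives
$$\phi\,Q_i^{-1}=\psi\,Q_i^{-1}U(\mathbf z')=\psi\,\big(U(\mathbf z')L(\mathbf z')\big)^{-1}U(\mathbf z')=\phi\,U(\mathbf z)^{-1}L(\mathbf z')^{-1}.$$
By unitarity,
$$U(\mathbf z)^{-1}L(\mathbf z')^{-1}=R^{i+1,i}(z_{i+1}-z_i)\cdots R^{ni}(z_n-z_i)\,R^{1i}(z_1-z_i+\eta)\cdots R^{i-1,i}(z_{i-1}-z_i+\eta).$$

Each factor lies in $Y\otimes Y$, so it preserves $\bigotimes W_j$ and acts on the dual by transposition. Transposition reverses the order of the factors. Since $\eta=k\hbar$, the result is (2). ∎

## References

1. R. Abedin and W. Niu, *Yangian for cotangent Lie algebras and spectral R-matrices*, arXiv:2405.19906.
2. R. Abedin and W. Niu, *Double Yangian, factorization, and qKZ-equation for cotangent Lie algebras*, arXiv:2512.16996.
3. E. Beggs, J. Gould and S. Majid, *Finite group factorizations and braiding*, arXiv:q-alg/9503018.
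4. V. Drinfeld, *Almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990), 321–342.
5. P. Etingof and D. Kazhdan, *Quantization of Lie bialgebras III, IV, V*, arXiv:q-alg/9610030, math/9801043, math/9808121.
6. E. Frenkel and D. Ben-Zvi, *Vertex Algebras and Algebraic Curves*, 2nd ed., AMS, 2004.
7. N. Jing, F. Kong, H. Li and S. Tan, *Deforming vertex algebras by vertex bialgebras*, arXiv:2101.01464.
8. C. Kassel, *Quantum Groups*, Springer, 1995, Chapters VIII, IX and XV.
9. N. Reshetikhin and A. Veselov, *Poisson Lie groups and Hamiltonian theory of the Yang–Baxter maps*, arXiv:math/0512328.
10. K. Zeng, *Chiral extensions of cotangent Yangian*, arXiv:2610.10202.
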